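\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\rO}{\mathrm{O}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cG}{\mathcal{G}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{On the decay of the partial autocorrelation function for locally
stationary time series: a short proof and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding and Zhou showed that the $j$th partial autocorrelation function (PACF) of
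a locally stationary time series decays at the rate $((\log j+1)/j)^{\tau-1}$
when the covariances decay with exponent $\tau>1$, that it is smooth in time,
and that it lies within $\rO(j^2/n)$ of the corresponding best linear
prediction coefficient. In this paper, we give a short and self-contained
proof of their theorem. First, we multiply the $k$th prediction coefficient by
$k^\tau$ and substitute the result into the Yule--Walker equations. A single
estimate then gives the decay, without the logarithm, and no theorem on
inverses of matrices is needed. Second, as a separate complement, we show that
another choice of weight gives the optimal rates: $j^{-\tau}$ for the decay and
$\min\{j/n,j^{-\tau}\}$ for the approximation.
\end{abstract}

\section{Introduction}

The partial autocorrelation function (PACF) measures what one more lag
contributes to a linear forecast, and it is the standard device for choosing
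the order of an autoregression \citep{BD}. When the covariance structure
drifts over time, so does the PACF. Versions for non-stationary processes were
studied by \citet{DL} and \citet{KKNE}. More recently, \citet{DZ} developed a
time-domain theory for locally stationary series. Their main structural
result, Theorem 2.2 there, states that the local PACF decays in the lag, is
smooth in time, and is close to a prediction coefficient of the observed
series. It is the basis of their estimators and tests.

The difficult assertion is the decay, which concerns an entry of an inverse
covariance matrix far from the diagonal. We know of two routes to it. In
\citet{DZ}, following \citet{DZar}, the covariance matrix is truncated to a
band of width of order $j/\log j$. The exponential decay of inverses of band
matrices, which \citet{DMS} derived from polynomial approximation theory, is
then balanced against the truncation error. \citet{KSR} obtain the same rate
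for multivariate series by this route. Alternatively, one can invoke the
theorem of \citet{Jaffard} that polynomial off-diagonal decay is preserved
under inversion; \citet{Sun} gave an elementary proof. Since the dimension
grows with $j$, one needs a version with controlled constants, such as those of
\citet{GK} and \citet{SS}. See \citet{Tong} for a recent application of this
kind to covariance matrices. On either route, most of the work lies in the
quoted theorem.

In this paper, we avoid both theorems by working with the prediction
coefficients themselves. Let $G$ be the covariance matrix of
$(x_i,\dots,x_{i-j})$ and let $a=(a_0,\dots,a_j)^*$ be the coefficients of the
prediction error. The Yule--Walker equations say that $(Ga)_k$ vanishes unless
$k=0$, so $k^\tau(Ga)_k$ vanishes for every $k$. Commuting the weight $k^\tau$
past $G$ bounds $(k^\tau a_k)_k$ in the Euclidean norm, and the last coordinate
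of this vector is $-j^\tau$ times the PACF. The argument uses one scalar
inequality, the Cauchy--Schwarz inequality, and the row-sum bound for the norm
of a symmetric matrix. It involves no truncation, series expansion or
iteration, and it treats all $\tau>1$ at once (Theorem \ref{thm_main}). With a
weight adapted to both ends of the window, the same idea gives the optimal
rates (Theorem \ref{thm_sharp}).

Several ingredients are borrowed. Proving decay by commuting a weight past an
operator is the method of \citet{CT} and \citet{Agmon}, and commutators also
appear in the work of \citet{Jaffard}. The scalar inequality \eqref{eq_scalar}
is familiar from \citet{BL}. The smoothness and the $\rO(j^2/n)$ bound are
routine, and our arguments for them are in substance those of \citet{DZ}.
Lemma \ref{lem_inverse}, which serves only for the optimal rates, is the known
uniform version of Jaffard's theorem for positive definite matrices. Our
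contribution is the two weighted arguments, which we have not seen elsewhere.
The estimation and testing results of \citet{DZ} are not revisited here.

The rest of the paper has the following structure. Section \ref{sec_char}
gives the setting and the main theorem, and Section \ref{sec_sharp} gives the
optimal rates. The entire proof of the main theorem is in Section
\ref{sec_proofmain}. The optimal rates are proved in Section
\ref{sec_proofsharp}, and Section \ref{sec_remarks} contains remarks on the
assumptions and an example.

\medskip
\noindent{\bf Conventions.} We write $|v|$ for the Euclidean norm of a vector,
$v^*$ for its transpose, and $e_k$ for the $k$th coordinate vector. The
operator and Frobenius norms of a matrix are $\|\cdot\|$ and
$\|\cdot\|_{\mathrm F}$. The letter $C$ denotes a constant depending only on
the quantities $\tau,\kappa,A$ introduced below, and its value may change from
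line to line. Numbered statements of \citet{DZ} refer to the arXiv version.

\section{Characterization of the local PACF}\label{sec_char}

In this section, we recall the framework of \citet[Definition 2.1 and
Assumption 4.1]{DZ}, with names given to the implicit constants, and state the
main theorem. Let $x_i\equiv x_{i,n}$, $1\le i\le n$, be a centered time
series.

\begin{defn}\label{defn_ls}
The series $\{x_i\}$ is \emph{locally stationary} if there are a function
$\gamma(t,r)$, $t\in[0,1]$, $r=0,1,\dots$, and a constant $A$ such that
\begin{equation}\label{eq_ls}
\bigl|\Cov(x_k,x_l)-\gamma(k/n,|k-l|)\bigr|\le A\,\frac{|k-l|+1}{n},
\qquad |\gamma(s,r)-\gamma(t,r)|\le A|s-t|
\end{equation}
for all values of the arguments, and each $\gamma(t,\cdot)$ is the
autocovariance function of a stationary process. The lag-$j$ PACF of that
process is denoted by $\rho_j(t)$.
\end{defn}

Thus $\rho_j(t)$ is the last coefficient of the best linear predictor of order
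$j$ under the covariance $\gamma(t,\cdot)$. Its counterpart for the observed
series is defined as follows. For $1\le j<i\le n$, let
$\sum_{k=1}^j\phi_{ik,j}x_{i-k}$ be the best linear predictor of $x_i$ from
$x_{i-1},\dots,x_{i-j}$, and set $\rho_{i,j}=\phi_{ij,j}$.

\begin{assu}\label{assu_main}
There are constants $\kappa>0$, $\tau>1$ and integers $n_0,d\ge1$ such that
the following hold for $n\ge n_0$.
\begin{enumerate}
\item[(1)] All eigenvalues of the covariance matrix of $(x_1,\dots,x_n)$ are
at least $\kappa$.
\item[(2)] $|\Cov(x_k,x_l)|\le A(1+|k-l|)^{-\tau}$ for $1\le k,l\le n$.
\item[(3)] $\gamma(\cdot,r)\in C^d([0,1])$ for every $r\ge0$.
\end{enumerate}
\end{assu}

The variances are bounded because of \eqref{eq_ls}. Hence, after enlarging
$A$, condition (2) is the same as requiring the lag-$r$ covariances to be
$\rO(|r|^{-\tau})$.

\begin{thm}\label{thm_main}
Let $\{x_i\}$ be locally stationary and satisfy Assumption \ref{assu_main}.
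Then the following hold for all $n\ge n_0$ and $1\le j<n$.
\begin{enumerate}
\item We have
\begin{equation}\label{eq_decay}
\max_{j<i\le n}|\rho_{i,j}|\le Cj^{1-\tau}
\quad\text{and}\quad
\sup_{t\in[0,1]}|\rho_j(t)|\le Cj^{1-\tau}.
\end{equation}
In particular, both quantities are
$\rO\bigl(((\log j+1)/j)^{\tau-1}\bigr)$.
\item The function $\rho_j$ belongs to $C^d([0,1])$, and
\begin{equation}\label{eq_approx}
\max_{j<i\le n}|\rho_j(i/n)-\rho_{i,j}|\le C\,\frac{j^2}{n}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
We make two comments. First, Theorem \ref{thm_main} contains the whole of
Theorem 2.2 of \citet{DZ}, for every $\tau>1$ and every lag. Second, the
hypotheses are no stronger than theirs. In particular, nothing is lost by
taking the Lipschitz constant in \eqref{eq_ls} to be independent of $r$; see
Remark \ref{rem_lip}.
\end{rem}

\section{Optimal rates}\label{sec_sharp}

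In this section, we sharpen both bounds under the same hypotheses. Nothing
here is needed for Theorem \ref{thm_main}.

\begin{thm}\label{thm_sharp}
In the setting of Theorem \ref{thm_main},
\[
\max_{j<i\le n}|\rho_{i,j}|+\sup_{t\in[0,1]}|\rho_j(t)|\le Cj^{-\tau},
\qquad
\max_{j<i\le n}|\rho_j(i/n)-\rho_{i,j}|\le
C\min\Bigl\{\frac jn,\ j^{-\tau}\Bigr\}.
\]
\end{thm}

\begin{rem}
Three consequences are worth recording. First, the PACF decays with the same
exponent as the covariances, and Example \ref{exam_sharp} shows that neither
rate can be improved uniformly over the class. Second, the PACF can exceed
$n^{-1/2}$ in absolute value only at lags $j=\rO(n^{1/(2\tau)})$, compared with
the cutoff $n^{1/(2(\tau-1))}$ used by \citet{DZ}. Third, the approximation
error is $\rO(n^{-\tau/(\tau+1)})$, and so of smaller order than $n^{-1/2}$,
simultaneously for all lags.
\end{rem}

\appendix
\section{Technical proofs}

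\subsection{Proofs of Section \ref{sec_char}}\label{sec_proofmain}

In this subsection, we prove Theorem \ref{thm_main}. We use the following
scalar inequality. For $s,\eta>0$, there is a constant $C_{s,\eta}\ge1$ such
that
\begin{equation}\label{eq_scalar}
|x^s-y^s|\le\eta\,x^s+C_{s,\eta}|x-y|^s\qquad\text{for all }x,y\ge0.
\end{equation}
Indeed, the case $x=0$ is clear, and otherwise we may scale to $x=1$. Then
$|1-y^s|\le\eta$ for $y$ in a neighborhood of $1$, and $|1-y^s|/|1-y|^s$ is
bounded outside that neighborhood.

Let $\cG$ be the class of symmetric matrices $G$, indexed by a finite set of
consecutive integers, whose eigenvalues are at least $\kappa$ and whose entries
satisfy $|G_{kl}|\le A(1+|k-l|)^{-\tau}$. For $G\in\cG$, both $G$ and
$(|G_{kl}|)$ have absolute row sums, and hence operator norms, at most
\[
S=A\sum_{r\in\mathbb Z}(1+|r|)^{-\tau}<\infty.
\]

\begin{proof}[\bf Proof of Theorem \ref{thm_main}]
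Fix $j\ge1$ and consider the matrices
\[
G_i=\bigl(\Cov(x_{i-k},x_{i-l})\bigr)_{0\le k,l\le j},\qquad
G(t)=\bigl(\gamma(t,|k-l|)\bigr)_{0\le k,l\le j}.
\]
Assumption \ref{assu_main} gives $G_i\in\cG$, and the two bounds in
\eqref{eq_ls} give
\begin{equation}\label{eq_entry}
\max_{k,l}\bigl|(G_i-G(i/n))_{kl}\bigr|
\le A\frac{j+1}{n}+A\frac jn\le\frac{3Aj}{n}.
\end{equation}
Letting $n\to\infty$ with $j$ fixed and $i/n\to t$, we see that $G_i\to G(t)$.
Hence $G(t)\in\cG$ as well.

For $G\in\cG$ indexed by $\{0,\dots,j\}$, let $a=a(G)$ be the unique solution
of the Yule--Walker equations
\begin{equation}\label{eq_yw}
a_0=1,\qquad (Ga)_k=0\quad(1\le k\le j).
\end{equation}
Then $-a_1,\dots,-a_j$ are the prediction coefficients, so
$a_j(G_i)=-\rho_{i,j}$ and $a_j(G(t))=-\rho_j(t)$. Since
$\kappa|a|^2\le a^*Ga=(Ga)_0\le S|a|$, we have $|a|\le S/\kappa$.

For part 1, put $b_k=k^\tau a_k$. By \eqref{eq_yw}, $k^\tau(Ga)_k=0$ for all
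$0\le k\le j$. Subtracting this from $(Gb)_k$ and applying \eqref{eq_scalar}
with $x=l$, $y=k$, $s=\tau$ and $\eta=\kappa/(2S)$, we get
\[
|(Gb)_k|=\Bigl|\sum_{l=0}^jG_{kl}(l^\tau-k^\tau)a_l\Bigr|
\le\eta\sum_{l=0}^j|G_{kl}|\,|b_l|+C_{\tau,\eta}A\sum_{l=0}^j|a_l|.
\]
Taking the Euclidean norm in $k$ and using
$\sum_l|a_l|\le\sqrt{j+1}\,|a|$, we obtain
\[
\kappa|b|\le|Gb|\le\frac\kappa2|b|+C_{\tau,\eta}A(j+1)|a|.
\]
Therefore $j^\tau|a_j|\le|b|\le Cj$. With $G=G_i$ and $G=G(t)$, this is
\eqref{eq_decay}.

For part 2, the linear system \eqref{eq_yw} for $a_1,\dots,a_j$ with $G=G(t)$
has $C^d$ coefficients and determinant at least $\kappa^j$. Thus
$\rho_j\in C^d([0,1])$ by Cramer's rule. Next, write $G=G_i$, $G'=G(i/n)$,
$a=a(G)$, $a'=a(G')$ and $\delta=a-a'$. Since $\delta_0=0$, \eqref{eq_yw}
gives $\delta^*Ga=\delta^*G'a'=0$. Hence, by \eqref{eq_entry},
\[
\kappa|\delta|^2\le\delta^*G\delta=\delta^*(G'-G)a'
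\le|\delta|\cdot(j+1)\frac{3Aj}{n}\cdot\frac S\kappa.
\]
So $|\delta_j|\le|\delta|\le Cj^2/n$, which is \eqref{eq_approx}.
\end{proof}

\subsection{Proofs of Section \ref{sec_sharp}}\label{sec_proofsharp}

In this subsection, we prove Theorem \ref{thm_sharp}. The next lemma is known
\citep{Jaffard,SS}. We give a direct proof, in which a ratio of two distances
replaces the weight $k^\tau$.

\begin{lem}\label{lem_inverse}
For every $G\in\cG$ and all indices $u,v$, we have
$|(G^{-1})_{vu}|\le C(1+|u-v|)^{-\tau}$.
\end{lem}

\begin{proof}
For an integer $L\ge1$ to be chosen, set
\[
w_k=\Bigl(\frac{L+|k-u|}{L+|k-v|}\Bigr)^{\tau/2},\qquad
W=\operatorname{diag}(w_k),\qquad K=WGW^{-1}-G.
\]
Thus $K_{kl}=G_{kl}(w_k/w_l-1)$. We first show that $\|K\|\le\kappa/2$ for
some $L$ depending only on $\tau,\kappa,A$.

For $k\ne l$, write $r=|k-l|$, $p=L+|l-u|$ and $q=L+|k-v|$. The triangle
inequality gives
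\[
\frac{w_k}{w_l}\le\Bigl(1+\frac rp\Bigr)^{\tau/2}
\Bigl(1+\frac rq\Bigr)^{\tau/2}=(1+r^2h_{kl})^{\tau/2},
\qquad h_{kl}=\frac1{pr}+\frac1{qr}+\frac1{pq}.
\]
Let $H_{kl}=h_{kl}^{\tau/2}$ for $k\ne l$ and $H_{kk}=0$. Applying
\eqref{eq_scalar} with $x=1$, $s=\tau/2$ and $\eta=\kappa/(4S)$ yields
$w_k/w_l-1\le\eta+Cr^\tau H_{kl}$. Since $|z-1|\le\max\{z,1/z\}-1$ for $z>0$,
it follows that $|K_{kl}|\le\eta|G_{kl}|+C(H_{kl}+H_{lk})$. Therefore
\[
\|K\|\le\kappa/4+C\|H\|_{\mathrm F}.
\]
Put $Z_L=2\sum_{m\ge L}m^{-\tau}$. Note that $p$ depends only on $l$, $q$ only
on $k$, and $r$ only on $k-l$. Hence
\[
\|H\|_{\mathrm F}^2\le3^\tau\sum_{k\ne l}
\bigl\{(pr)^{-\tau}+(qr)^{-\tau}+(pq)^{-\tau}\bigr\}
\le3^\tau(2Z_1Z_L+Z_L^2).
\]
The right side tends to zero as $L\to\infty$, so we can fix $L$ as claimed.

Now let $y=G^{-1}e_u$. Then $(G+K)Wy=WGy=w_ue_u$, so
$(\kappa/2)|Wy|\le w_u$. Looking at the coordinate $v$, we conclude that
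\[
|y_v|\le\frac2\kappa\cdot\frac{w_u}{w_v}
=\frac2\kappa\Bigl(1+\frac{|u-v|}{L}\Bigr)^{-\tau}
\le\frac{2L^\tau}{\kappa}(1+|u-v|)^{-\tau}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm_sharp}]
We keep the notation of Section \ref{sec_proofmain}. For any $G\in\cG$ indexed
by $\{0,\dots,j\}$, \eqref{eq_yw} gives $a=(Ga)_0\,G^{-1}e_0$, where
$|(Ga)_0|\le S|a|\le S^2/\kappa$. By Lemma \ref{lem_inverse},
\begin{equation}\label{eq_coeff}
|a_k|\le C(1+k)^{-\tau}\qquad(0\le k\le j).
\end{equation}
The case $k=j$ proves the first bound of the theorem, and hence also
$|\rho_j(i/n)-\rho_{i,j}|\le Cj^{-\tau}$.

Next, take $G=G_i$ and $G'=G(i/n)$. For $1\le k\le j$, \eqref{eq_yw} gives
$(G\delta)_k=((G'-G)a')_k$. By \eqref{eq_entry} and \eqref{eq_coeff}, this is
at most $Cj/n$ in absolute value. Let $\Gamma\in\cG$ be obtained from $G$ by
deleting row and column $0$. Since $\delta_0=0$, Lemma \ref{lem_inverse}
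applied to $\Gamma$ gives
\[
|\delta_j|=\Bigl|\sum_{k=1}^j(\Gamma^{-1})_{jk}(G\delta)_k\Bigr|
\le C\,\frac jn\sum_{k=1}^j(1+j-k)^{-\tau}\le C\,\frac jn.\qedhere
\]
\end{proof}

\section{Additional remarks and examples}\label{sec_remarks}

In this section, we check that our results cover two other possible readings
of the definition in \citet{DZ}, and we show that the rates of Theorem
\ref{thm_sharp} are attained. The first remark concerns the Lipschitz
condition.

\begin{rem}\label{rem_lip}
Suppose that the first bound in \eqref{eq_ls} holds, and that each
$\gamma(\cdot,r)$ is Lipschitz with a constant that may depend on $r$. For
$r\ge1$, applying that bound to the pairs $(k,k+r)$ and $(k+r,k)$ gives
\[
|\gamma((k+r)/n,r)-\gamma(k/n,r)|\le2A(r+1)/n\le4Ar/n.
\]
Given $0<s<t<1$, sum this over $\lfloor n(t-s)/r\rfloor$ consecutive steps of
length $r$, starting from $k=\lceil ns\rceil$, and let $n\to\infty$. By
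continuity, $|\gamma(t,r)-\gamma(s,r)|\le4A(t-s)$. So a single Lipschitz
constant serves for all lags.
\end{rem}

The second remark concerns the limit used to show that $G(t)\in\cG$. For
related statements, see \citet[Proposition 2.9]{DZar} and
\citet[Section 3.2]{KSR}.

\begin{rem}
Suppose that $\gamma$ is allowed to depend on $n$, with \eqref{eq_ls} and
$|\gamma(t,r)|\le A(1+r)^{-\tau}$ holding uniformly in $n$. The latter decay
condition is among the hypotheses of \citet{DZ}. Let
$f(t,\omega)=\sum_{r\in\mathbb Z}\gamma(t,|r|)e^{\mathrm ir\omega}$, and fix
$m$ so large that
\[
A\sum_{r\in\mathbb Z}\min\{1,|r|/(m+1)\}(1+|r|)^{-\tau}\le\kappa/4.
\]
By \eqref{eq_entry} and the Lipschitz condition, the matrix $G(t)$ of size
$m+1$ has eigenvalues at least $3\kappa/4$ for all large $n$, uniformly in
$t$. Its Hermitian form at the unit vector
$(m+1)^{-1/2}(e^{\mathrm ik\omega})_{0\le k\le m}$ equals
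\[
\sum_{|r|\le m}\Bigl(1-\frac{|r|}{m+1}\Bigr)\gamma(t,|r|)e^{\mathrm ir\omega},
\]
which is within $\kappa/4$ of $f(t,\omega)$. Thus $f\ge\kappa/2$, and the
Toeplitz matrices $G(t)$ of every size have eigenvalues at least $\kappa/2$.
Both theorems then follow for large $n$, with $\kappa/2$ in place of $\kappa$
in the proofs.
\end{rem}

Finally, a moving average with one nonzero lag establishes optimality.

\begin{exam}\label{exam_sharp}
Let $\{\epsilon_i\}$ be i.i.d.\ standard Gaussian, and let
$x_i=\epsilon_i+\theta\epsilon_{i-j}$ with $0<\theta\le j^{-\tau}/2$. The
covariance is $1+\theta^2$ at lag $0$, $\theta$ at lag $j$, and zero at all
other lags. So conditions (1) and (2) of Assumption \ref{assu_main} hold with
$\kappa=1/4$ and $A=2^\tau$, whatever the value of $j$. The variables
$x_{i-1},\dots,x_{i-j}$ are uncorrelated, and only the last one is correlated
with $x_i$. Hence
\[
\rho_{i,j}=\frac{\theta}{1+\theta^2}\ge\frac45\,\theta.
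\]
First, take $\theta=j^{-\tau}/2$ and let $\gamma(t,\cdot)$ be the
autocovariance function of the series itself. Then
$\rho_j(t)=\rho_{i,j}\ge\frac25j^{-\tau}$. Second, for any sequence
$j=j_n<n$, take $\theta=\frac12\min\{j/n,j^{-\tau}\}$. Since $\theta\le j/n$
and $\theta^2\le1/n$, \eqref{eq_ls} holds with $\gamma(t,0)=1$ and
$\gamma(t,r)=0$ for $r\ge1$. Then $\rho_j\equiv0$, and
$|\rho_j(i/n)-\rho_{i,j}|\ge\frac25\min\{j/n,j^{-\tau}\}$.
\end{exam}

\end{document}
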